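\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bSig}{\boldsymbol{\Sigma}}
\newcommand{\bDel}{\boldsymbol{\Delta}}

\begin{document}

\title{Uplink capacity of massive MIMO in infinite Poisson networks with spatially correlated fading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
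We consider a base station (BS) with $M$ antennas in an infinite Poisson field of mobiles with path-loss exponent $\alpha$. The fading is spatially correlated, unknown to the BS, and constant over $T$ symbols. With finitely many mobiles, spatial correlation is known to make the rate grow like $\log M$ in spite of pilot contamination. The hypothesis of that result fails with probability one in an infinite network, and we find the law that replaces it. A scalar fixed-point equation defines the number $n$ of interferers that the BS can resolve. For inputs with any fixed memory, the best spectral efficiency over all input distributions and receivers is $\alpha(1-\frac{1}{2T})\log(1+n)$, to within a constant that depends on neither $M$ nor the correlation model. For codes of unrestricted length, with joint decoding of interferers allowed, the capacity is still of order $\log(1+n)$. Hence capacity is unlimited if and only if $n\to\infty$. For a linear array, an angular spectrum that is uniform on an arc retains a fraction $\alpha/(\alpha+1)$ of the $\log M$ growth. Under the exponential and Gaussian correlation models, capacity grows only as $\log\log M$.
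\end{abstract}

\section{Introduction}

How the rate of a mobile grows with the number $M$ of BS antennas is a basic question about massive multiple-input multiple-output (MIMO) systems. Marzetta \cite{marzetta} found that with uncorrelated fading and matched filtering, the reuse of pilots imposes a ceiling. Bj\"ornson, Hoydis and Sanguinetti \cite{bhs} later proved that the rate grows like $\log M$ when the correlation matrices of the pilot-sharing mobiles are asymptotically linearly independent. Neumann \emph{et al.} \cite{neumann} obtained a related result with a bilinear equalizer. The prevailing view is now that pilot contamination is not a fundamental asymptotic limitation \cite{mimo2}. Recent work \cite{disc} expresses the gain through the distance from the desired correlation matrix to the span of the interfering ones.

All of these results fix a finite set of mobiles before letting $M$ grow. Pilots are reused, however, because the network is large, and a large network is usually modeled as an infinite one. If infinitely many interferers have independent and identically distributed (i.i.d.) correlation matrices, the desired matrix almost surely lies in their span for every $M$. The hypothesis of \cite{bhs} then fails. This leaves open whether capacity is unlimited in an infinite network and, if it is, how fast it grows.

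Other lines of work do not answer these questions. Blind methods \cite{muller} remove contamination when the coherence time grows with $M$. Joint decoding of interferers was studied for finite networks in \cite{shlezinger}. Analyses of pilot contamination in Poisson networks, such as \cite{gov13,bai}, treat particular linear receivers under uncorrelated fading. Lozano, Heath and Andrews \cite{lozano} and Villacr\'es and Koch \cite{villacres} showed that the rates of large noncoherent networks saturate, but their limit is that of high power with a fixed number of antennas.

Our starting point is an idea of Govindasamy and Bergel \cite{gb}, who analyzed co-operating BSs with perfect channel knowledge. They truncate the Poisson field at a number of mobiles proportional to the number of receive antennas. The receiver nulls the nearest mobiles, and the rest act only through their average. The signal-to-interference ratio then grows as the number of antennas to the power $\alpha/2$. We carry this idea to the space of covariance matrices. There the signature of a mobile is its correlation matrix and its amplitude is its path gain, so the exponent doubles. The number of antennas is replaced by a much smaller number $n$, and the signal-to-interference ratio is of order $n^{\alpha}$. We then show that the same truncation gives a converse. Our contributions are as follows.
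\begin{itemize}
\item We determine the spectral efficiency to within an additive constant for inputs with any fixed memory (Theorem \ref{T1}). The converse covers all receivers and all input distributions, including those used with blind estimation and superimposed pilots.
\item We determine the order of growth of the capacity for codes of unrestricted length, with all codebooks known to the BS (Theorem \ref{T2}). This gives a necessary and sufficient condition for unlimited capacity.
\item We evaluate the results for common correlation models, several of which grow far more slowly than in a finite network.
\end{itemize}
To our knowledge, neither the growth law nor a converse for correlated fading in an infinite network was known. For unrestricted codes, our upper and lower bounds have the same leading constant only when $T=1$.

\section{System Model}

A BS with $M$ antennas is located at the origin. It decodes a test mobile, labeled $0$, with a fixed path gain $\beta_0>0$. The interferers form a homogeneous Poisson point process of density $\lambda$ on the plane. They are numbered by their distances $r_1\le r_2\le\cdots$ and have gains $\beta_i=r_i^{-\alpha}$, where $\alpha>2$. Mobile $i\ge0$ has an $M\times M$ correlation matrix $\bR_i$. These matrices are i.i.d., independent of the positions, not almost surely zero, and satisfy $0\preceq\bR_i\preceq B\bI$.

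In coherence block $\nu$, mobile $i$ sends $\bx_i[\nu]\in\mathbb{C}^T$ with $\|\bx_i[\nu]\|^2\le P$, and the BS receives
\begin{align}
\by[\nu]=\sum_{i\ge0}\sqrt{\beta_i}\,\bx_i[\nu]\otimes\mathbf{h}_i[\nu]+\mathbf{w}[\nu]\in\mathbb{C}^{TM}.
\end{align}
The channels $\mathbf{h}_i[\nu]\sim\mathcal{CN}(0,\bR_i)$ and the noise $\mathbf{w}[\nu]\sim\mathcal{CN}(0,\bI)$ are independent across mobiles and blocks, and their realizations are unknown. Stack $N$ blocks into $\bx_i$ and $\by$, and let $\bX_i$ be the block-diagonal matrix with blocks $\bx_i[\nu]\bx_i[\nu]^\dagger$. Given the inputs,
\begin{align}\label{cov}
\by\sim\mathcal{CN}\Big(0,\ \bI+\sum_{i\ge0}\beta_i\,\bX_i\otimes\bR_i\Big).
\end{align}

A \emph{scheme of memory $N$} assigns to each mobile a probability distribution $Q_i$ on inputs of $N$ blocks. The $Q_i$, $i\ge0$, are i.i.d.\ and independent of the positions and correlation matrices. Given these, the inputs $\bx_i\sim Q_i$ are independent. For example, $Q_i$ may specify a randomly chosen pilot, power level or schedule, or it may be uniform on a codebook. This extends the convention of \cite{villacres}, where all nodes use one distribution. It excludes schemes that are planned using the positions.

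The BS knows $\G$, the collection of all positions, correlation matrices and $Q_i$. We define
\begin{align}
C_N(M)=\sup\frac{1}{NT}I(\bx_0;\by\,|\,\G),\qquad C(M)=\sup_{N\ge1}C_N(M),
\end{align}
where the first supremum is over schemes of memory $N$. Thus $C_N$ is the best spatially averaged rate of random coding when the BS knows the interferers' input distributions. The quantity $C$ also bounds systems in which the BS knows their codebooks and may decode them. Indeed, by Fano's inequality, a code of $N$ blocks with rate $\eta$ and average error probability $\varepsilon$ satisfies $(1-\varepsilon)\eta\le C(M)+(\log2)/(NT)$.

Logarithms are natural. Hermitian matrices are treated as a real Euclidean space with $\langle\bA,\bA'\rangle=\tr(\bA\bA')$, and $\|\cdot\|$ is the corresponding norm. The $\bX_i$ lie in the space $\mathcal{H}$ of block-diagonal Hermitian matrices, of dimension $D=NT^2$. More precisely, they lie in the subset $\mathcal{M}$ whose blocks have rank at most one, which has dimension $d=N(2T-1)$.

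\section{Capacity for Arbitrary Correlation Models}

\subsection{The number of resolvable interferers}

Let $\K$ be the operator $\bA\mapsto\E[\langle\bR_0,\bA\rangle\bR_0]$ on Hermitian $M\times M$ matrices, and let $\mu_j\ge0$ be its eigenvalues. Define
\begin{align}\label{fixed}
\phi(\theta)=\sum_j\frac{\mu_j}{\mu_j+\theta},\qquad\text{and let $n=n(M)>0$ solve}\qquad n=\phi(n^{\alpha-1}).
\end{align}
The solution exists and is unique because $\phi$ is positive, continuous and decreasing. The function $\phi$ is the effective dimension of ridge regression \cite{caponnetto}.

To interpret \eqref{fixed}, suppose that the $n$ nearest interferers are nulled. The rest perturb the covariance in \eqref{cov} with a variance of order $n^{1-\alpha}\mu_j$ along the $j$-th eigenvector of $\K$. The sampling error along any direction is of order one. Equation \eqref{fixed} says that about $n$ directions rise above the sampling error.

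For the lower bounds we assume that, for some $b>0$,
\begin{align}\label{H}
\langle\bR_0,(\K+n^{\alpha-1})^{-1}\bR_0\rangle\ge bn\quad\text{almost surely.}
\end{align}
The mean of the left side is $n$, so \eqref{H} only prevents $n$ from being due to rare mobiles. It holds with $b=1$ whenever $\bR_0=\mathbf{U}\bR^\circ\mathbf{U}^\dagger$, with $\bR^\circ$ fixed and $\mathbf{U}$ uniform on a compact group of unitary matrices. In that case conjugation by the group commutes with $\K$, so the left side is constant. The upper bounds do not use \eqref{H}.

Below, $c$ denotes a finite constant that may change from line to line and depends only on $\alpha,\lambda,\beta_0,P,T,B$ and $b$. The constant $c_N$ may also depend on $N$.

\subsection{Spectral efficiency with fixed memory}

\begin{theorem}\label{T1}
For every $M$, every $N$ and every correlation model satisfying \eqref{H},
\begin{align}
-c\ \le\ C_N(M)-\alpha\Big(1-\frac{1}{2T}\Big)\log(1+n)\ \le\ c_N .
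\end{align}
\end{theorem}

\noindent{\it Proof:} Independent inputs across blocks give $C_N\ge C_1$. The lower bound therefore follows from a single-block receiver that nulls the nearest interferers.

\begin{lemma}\label{L1}
There is a scheme of memory $1$ whose mutual information $I_\G$, for a given realization of $\G$, satisfies
\begin{align}
\Pr\Big\{I_\G<\frac{\alpha(2T-1)}{2}\log\frac{n}{y}-c\Big\}\le\frac{c}{y}\qquad\text{for all }y\ge1 .
\end{align}
\end{lemma}
{\it Proof:} See Appendix \ref{A1}.

Integrating this tail bound over $\log y$ gives $\E I_\G\ge\frac{\alpha(2T-1)}{2}\log n-c$. Together with $I_\G\ge0$, this proves the lower bound.

For the upper bound, fix a scheme and truncate the field. Let $m\ge n$ and $t_*=m^{-\alpha/2}$. Let the \emph{background} $\bz$ be the sum of the signals of the interferers with $r_i>\sqrt m$ and of white noise of variance $1/2$. For $\bA\succeq0$, let $\mathsf{P}_{\bA}$ be the distribution, given $\G$, of $\bz$ plus an independent $\mathcal{CN}(0,\bA)$ vector. Write
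\begin{align}
\mathsf{Y}_{\bS}=\mathsf{P}_{\bI/2+\bS\otimes\bR_0},\qquad\bS\in\mathcal{H},\quad\bS\succeq-\bI/(2B).
\end{align}
Deleting the interferers with $r_i\le\sqrt m$ leaves an observation $\by'$ with conditional distribution $\mathsf{Y}_{\beta_0\bX_0}$. Their signals are independent of the rest given $\G$, so
\begin{align}\label{trunc}
I(\bx_0;\by|\G)\le I(\bX_0;\by'|\G).
\end{align}

We examine the background with a \emph{probe}, a fictitious mobile that has the same $\bR_0$ and $Q_0$ as the test mobile but has gain $t$. Let $\iota(t)$ be the mutual information, given $\G$, between its input $\bX$ and an output distributed as $\mathsf{P}_{t\bX\otimes\bR_0}$. A probe is statistically the same as an interferer with that gain. The next lemma shows that weak probes convey little information under any scheme.

\begin{lemma}\label{L2}
For every $m\ge n$ and $0<s\le t_*$,
\begin{align}\label{sumrule}
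\int_0^s\iota(t)\,\frac{dt}{t}\le c\,N\,m\,s^{2/\alpha}.
\end{align}
\end{lemma}
{\it Proof:} See Appendix \ref{A2}.

It follows that the BS cannot detect small changes of $\bX_0$ in the directions along which the input varies. To state this, let $\bX'_1,\bX'_2,\ldots$ be further independent copies of $\bX_0$ given $\G$, and let $\F=(\G,\bX'_1,\bX'_2,\ldots)$. Take $m=\max\{n,m_0\}$, where $m_0\ge1$ is a constant with $m_0^{-\alpha/2}\le\min\{\beta_0,1/((D+2)PB)\}$. We write $\TV$ for total variation distance.

\begin{lemma}\label{L3}
There are discrete random variables $U_0,U_1,\ldots$, each a function of $(\bX_0,\F)$, with the following properties.
\begin{enumerate}
\item $U_{\ell+1}$ determines $U_\ell$ and takes at most $2^D$ values given $U_\ell$. The whole sequence and $\F$ determine $\bX_0$.
\item $H(U_0|\F)\le\frac{\alpha d}{2}\log m+c_N$.
\item There are functions $\hat\bX_\ell$ of $(U_\ell,\F)$ such that
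$p_\ell:=\E\,\TV\big(\mathsf{Y}_{\beta_0\bX_0},\mathsf{Y}_{\beta_0\hat\bX_\ell}\big)\le c_N2^{-\ell/\alpha}$.
\end{enumerate}
\end{lemma}
{\it Proof:} See Appendix \ref{A3}.

The copies are independent of $(\bX_0,\by')$ given $\G$. By the chain rule,
\begin{align}\label{chain}
I(\bX_0;\by'|\G)=I(\bX_0;\by'|\F)\le H(U_0|\F)+\sum_{\ell\ge0}I(U_{\ell+1};\by'|U_\ell,\F).
\end{align}
Fix $\ell$. Given $(\bX_0,\F)$, couple $\by'$ maximally with $\tilde\by\sim\mathsf{Y}_{\beta_0\hat\bX_\ell}$, and let $E$ indicate that $\by'\ne\tilde\by$. Then $\Pr(E=1)=p_\ell$, and $\tilde\by$ is independent of $U_{\ell+1}$ given $(U_\ell,\F)$. When $E=0$, the vector $\by'$ adds nothing to $\tilde\by$. Hence
\begin{align}
I(U_{\ell+1};\by'|U_\ell,\F)\le I(U_{\ell+1};\tilde\by,E,\by'|U_\ell,\F)\le H(E)+p_\ell D\log2 .
\end{align}
Since $p_\ell$ decays geometrically, these terms sum to at most $c_N$. Substituting into \eqref{chain} and \eqref{trunc} and dividing by $NT$ proves the upper bound. \hfill$\blacksquare$

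\subsection{Capacity with unrestricted codes}

The constant $c_N$ may grow with $N$, so Theorem \ref{T1} does not bound $C(M)$. The next result does.

\begin{theorem}\label{T2}
For every $M$ and every correlation model satisfying \eqref{H},
\begin{align}
\alpha\Big(1-\frac{1}{2T}\Big)\log(1+n)-c\ \le\ C(M)\ \le\ \frac{\alpha T}{2}\log(1+n)+c .
\end{align}
In particular, for any sequence of models with common $B$ and $b$, $C(M)\to\infty$ if and only if $n(M)\to\infty$.
\end{theorem}

\noindent{\it Proof:} The lower bound is contained in Theorem \ref{T1}. For the upper bound take $m=\max\{n,m_1\}$, where $m_1\ge1$ is a constant with $m_1^{-\alpha/2}\le\min\{\beta_0/e,1/(4PB)\}$. We replace part of the noise by probes with geometrically decreasing gains.

\begin{lemma}\label{L4}
For $0<a\le t_*/\beta_0$,
\begin{align}\label{geo}
I(\bX_0;\by'|\G)\le NT^2\log\frac1a+\sum_{j\ge1}\iota(\beta_0a^j).
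\end{align}
\end{lemma}
{\it Proof:} See Appendix \ref{A4}.

Let $u_0=\log(\beta_0/t_*)\ge1$. Set $a=e^{-u}$ and average \eqref{geo} over $u\in[u_0,u_0+1]$. The average of the sum is
\begin{align}
\sum_{j\ge1}\frac1j\int_{ju_0}^{j(u_0+1)}\iota(\beta_0e^{-v})\,dv\le2\int_0^{t_*}\iota(t)\frac{dt}{t}\le cN .
\end{align}
The first inequality holds because the indices $j$ that cover a given $v$ lie in an interval $[x,2x]$, so their reciprocals sum to at most $2$. The second is Lemma \ref{L2} with $s=t_*$. Thus $I(\bX_0;\by'|\G)\le NT^2(u_0+1)+cN$. Since $u_0=\frac\alpha2\log m+\log\beta_0$, the claim follows from \eqref{trunc}. \hfill$\blacksquare$

\section{Capacity with Specific Correlation Models}

We now evaluate $n$. The notation $\asymp$ means equality up to factors that do not depend on $M$.

\subsection{Uniform linear arrays}

Let $g$ be a bounded angular power spectrum, written as a function of the phase progression along the array and normalized to mean one. Let $\gamma_k$ be its Fourier coefficients. Each mobile has this spectrum shifted by a uniformly distributed $\omega_i\in[0,2\pi)$, so that
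\begin{align}
[\bR_i]_{kl}=\gamma_{k-l}\,e^{\mathrm{i}(k-l)\omega_i}.
\end{align}
Then $B=\sup g$, and \eqref{H} holds with $b=1$. For $k\ge1$, the $k$-th pair of off-diagonals of $\bR_i$ is uniform on a circle of squared radius $2(M-k)|\gamma_k|^2$, and different diagonals are uncorrelated. The eigenvalues of $\K$ that can be nonzero are therefore $(M-|k|)|\gamma_k|^2$ for $|k|<M$. With $\xi=M/\theta$, this gives
\begin{align}\label{ula}
\frac14\sum_{|k|\le M/2}\min\{1,\xi|\gamma_k|^2\}\le\phi(\theta)\le\sum_{k\in\mathbb{Z}}\min\{1,\xi|\gamma_k|^2\}.
\end{align}

If only finitely many $\gamma_k$ are nonzero, then $n$ is bounded. Otherwise $\phi(\theta)\to\infty$ as $M\to\infty$ for each fixed $\theta$, so $n\to\infty$. By Theorem \ref{T2}, \emph{capacity is unlimited if and only if $g$ is not a trigonometric polynomial.}

Suppose that $|\gamma_k|^2\asymp|k|^{-s}$ for $k\neq0$, with $s>1$. Then \eqref{ula} gives $\phi\asymp\xi^{1/s}$ for $1\le\xi\le M$, and solving \eqref{fixed} gives
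\begin{align}\label{power}
n\asymp M^{1/(\alpha+s-1)}.
\end{align}
A wrapped Laplacian spectrum has $s=4$. A spectrum that is uniform on an arc of half-width $\delta\in(0,\pi)$, as in one-ring models, has $\gamma_k=\sin(k\delta)/(k\delta)$. It obeys \eqref{power} with $s=2$, because at least one of any two consecutive values of $|\sin k\delta|$ is $\frac12\sin\delta$ or more.

The exponential model $\gamma_k=q^{|k|}$, $0<q<1$, has $\phi\asymp\log\xi$ for $2\le\xi\le M$, so $n\asymp\log M$. A wrapped Gaussian spectrum has $\phi\asymp\sqrt{\log\xi}$ in the same range, so $n\asymp\sqrt{\log M}$.

\subsection{Gain variations over the array}

Let $\bR_i$ be diagonal, with entries given by a uniformly random permutation of $M$ fixed numbers in $[0,B]$. Suppose that their empirical variance $v$ is bounded away from zero. Again $b=1$. Besides one eigenvalue along $\bI$, the operator $\K$ has $M-1$ eigenvalues equal to $Mv/(M-1)$. Hence $n\asymp M^{1/\alpha}$. Table \ref{tab} collects the results.

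\begin{table}[h]
\centering
\caption{Growth with $M$ for fixed $N$, where $\kappa=1-1/(2T)$. In each row $C(M)$ has the same order as $C_N(M)$.}\label{tab}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|c|c}
Correlation model & Order of $n$ & $C_N(M)$, up to $O(1)$\\\hline
Gain variations over the array & $M^{1/\alpha}$ & $\kappa\log M$\\
Spectrum uniform on an arc & $M^{1/(\alpha+1)}$ & $\kappa\frac{\alpha}{\alpha+1}\log M$\\
Laplacian spectrum & $M^{1/(\alpha+3)}$ & $\kappa\frac{\alpha}{\alpha+3}\log M$\\
Exponential correlation & $\log M$ & $\kappa\alpha\log\log M$\\
Gaussian spectrum & $\sqrt{\log M}$ & $\kappa\frac{\alpha}{2}\log\log M$\\
Trigonometric polynomial spectrum & $1$ & $0$
\end{tabular}
\end{table}

\section{Insights and Implications}

\subsection{Effect of the size of the network}

In the Laplacian, exponential and Gaussian models every $\gamma_k$ is nonzero. By a Vandermonde argument, any finite set of mobiles with distinct $\omega_i$ then meets the independence hypothesis of \cite{bhs}. A finite-network analysis gives $\log M$ growth in all three cases. Table \ref{tab} shows that the limits of many antennas and many mobiles cannot be interchanged. In the infinite network, the smoothness of the angular spectrum determines the growth, and smoother spectra give lower rates.

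\subsection{Effect of path loss and density}

For power-law spectra, the retained fraction $\alpha/(\alpha+s-1)$ increases with $\alpha$, because the unresolved interferers become weaker. The density $\lambda$ and the energy $P$ do not appear in \eqref{fixed}. Changing either of them by a fixed factor therefore changes $C_N$ by a bounded amount.

\subsection{Effect of pilot design}

Suppose that every mobile sends the same pilot in its first symbol. The proof of Lemma \ref{L1} then applies to the remaining $2T-2$ real coordinates and gives $\alpha(1-1/T)\log(1+n)-c$. By Theorem \ref{T1}, no pilot design or blind receiver of fixed memory can improve the leading term by more than the factor $(2T-1)/(2T-2)$, for $T\ge2$.

\section{Numerical Results}

The following values are evaluations of the formulas, not simulations, and we have not evaluated the additive constants. Let $\alpha=4$ and let $T$ be large. Each doubling of $M$ adds about $1$ bit/s/Hz to the leading term in a finite network. In the infinite network it adds about $0.8$ bit/s/Hz for a spectrum that is uniform on an arc, and about $0.57$ bit/s/Hz for a Laplacian spectrum.

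For the exponential model with $q=1/2$, equation \eqref{fixed} gives $n\approx4$ at $M=2^{10}$ and $n\approx8$ at $M=2^{17}$. This $21$ dB increase in array size raises $n^\alpha$ by only about $12$ dB.

\section{Summary and Conclusions}

We have characterized the uplink of a massive MIMO BS in an infinite Poisson network with correlated fading. The BS can resolve about $n$ interferers, where $n$ solves \eqref{fixed}, and the remaining interferers limit the rate. For any fixed input memory, the spectral efficiency is $\alpha(1-\frac1{2T})\log(1+n)+O(1)$. For unrestricted codes, capacity has the same order, and it is unlimited exactly when $n\to\infty$.

For $T\ge2$, we have not determined the leading constant for unrestricted codes. It lies between $\alpha(1-\frac1{2T})$ and $\alpha T/2$. The downlink, co-operating BSs, and schemes planned using the mobile positions also remain to be studied.

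\appendices

\section{Proof of Lemma \ref{L1}}\label{A1}

The receiver is a bilinear equalizer \cite{neumann} that applies partial zero-forcing \cite{jindal} to the correlation matrices.

Let every mobile draw $\bx$ uniformly from the set of vectors in $\mathbb{R}\times\mathbb{C}^{T-1}$ with $\|\bx\|^2\le P$ and $x_1\ge\sqrt P/2$. The first column of $\bx\bx^\dagger$ is $\mathbf{v}=x_1\bx$, a vector in $\mathbb{R}^{2T-1}$. The map $\bx\mapsto\mathbf{v}$ is injective with Jacobian $2x_1^{2T-1}$, so the differential entropy $h(\mathbf{v})$ is a finite constant.

Let $\bF$ be a Hermitian $M\times M$ matrix, determined by $\G$, with $\beta_0\langle\bF,\bR_0\rangle=1$. Let $\mathbf{E}_1,\ldots,\mathbf{E}_{T^2}$ be an orthonormal basis of the Hermitian $T\times T$ matrices. Given the inputs, the statistic $\by^\dagger(\mathbf{E}_a\otimes\bF)\by$ has mean
\begin{align}
\tr(\mathbf{E}_a)\tr(\bF)+\langle\mathbf{E}_a,\bX_0\rangle+\sum_{i\ge1}\beta_i\langle\bF,\bR_i\rangle\langle\mathbf{E}_a,\bX_i\rangle .
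\end{align}
Its variance is at most $\Lambda^2\|\bF\|^2$, where $\Lambda=1+PB\sum_{i\ge0}\beta_i$ bounds the largest eigenvalue of the covariance in \eqref{cov}. Subtracting the first term and the expectation of the last gives an estimate of $\bX_0$ with mean-square error at most
\begin{align}\label{mse}
\epsilon^2=P^2\sum_{i\ge1}\beta_i^2\langle\bF,\bR_i\rangle^2+T^2\Lambda^2\|\bF\|^2 .
\end{align}
Applying the Gaussian maximum-entropy bound to the error in $\mathbf{v}$ gives
\begin{align}\label{slb}
I_\G\ge(2T-1)\log(1/\epsilon)-c .
\end{align}

If $y>n/(2\alpha)$, the lemma follows from $I_\G\ge0$. Otherwise set $k=\lceil n/y\rceil$, so that $2\alpha\le k\le2n/y$. Let $\theta=n^{\alpha-1}$ and $u_i=(\K+\theta)^{-1/2}\bR_i$. The $u_i$ are i.i.d., and their second-moment operator is $\K(\K+\theta)^{-1}$, which is at most the identity. Let $w$ be the component of $u_0$ orthogonal to $u_1,\ldots,u_k$. When $w\ne0$, put
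\begin{align}
\bF=\frac{(\K+\theta)^{-1/2}w}{\beta_0\|w\|^2}.
\end{align}
Then $\langle\bF,\bR_i\rangle=\langle w,u_i\rangle/(\beta_0\|w\|^2)$. This equals $1/\beta_0$ for $i=0$ and vanishes for $1\le i\le k$. Also $\|\bF\|^2\le1/(\theta\beta_0^2\|w\|^2)$. We need three estimates.

First, $u_0$ is independent of the span of $u_1,\ldots,u_k$, so $\E\|u_0-w\|^2\le k$. By \eqref{H}, $\|u_0\|^2\ge bn$. Markov's inequality gives $\|w\|^2\ge bn/2$ except with probability $2k/(bn)\le c/y$.

Second, for $i>k$, the vector $u_i$ is independent of $w$ and of the positions, so $\E[\langle w,u_i\rangle^2\,|\,w]\le\|w\|^2$. The variable $\pi\lambda r_i^2$ has a Gamma distribution of shape $i$. Hence $\E\beta_i^2=(\pi\lambda)^\alpha\Gamma(i-\alpha)/\Gamma(i)\le c\,i^{-\alpha}$, and the sum over $i>k$ is at most $ck^{1-\alpha}\le cy^{\alpha-1}/\theta$. Except with probability $c/y$, we therefore have
\begin{align}
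\sum_{i>k}\beta_i^2\langle w,u_i\rangle^2\le\|w\|^2y^\alpha/\theta .
\end{align}

Third, for $s>0$,
\begin{align}
\Pr\Big\{\sum_{i\ge1}\beta_i>s\Big\}\le\Pr\{r_1\le s^{-1/\alpha}\}+\frac1s\,\E\sum_{r_i>s^{-1/\alpha}}\beta_i\le cs^{-2/\alpha}.
\end{align}
Taking $s=y^{\alpha/2}$ gives $\Lambda^2\le cy^\alpha$ except with probability $c/y$.

When all three estimates hold, \eqref{mse} gives $\epsilon^2\le cy^\alpha/(n\theta)=c(y/n)^\alpha$. The lemma follows from \eqref{slb}.

\section{Proof of Lemma \ref{L2}}\label{A2}

In this appendix all sums run over the interferers with $r_i>\sqrt m$. A probe has the same distribution of correlation matrix and input law as an interferer. The Mecke formula \cite[Ch.~4]{last} and the substitution $t=r^{-\alpha}$ therefore give
\begin{align}\label{mecke}
Z:=\E\sum_iI(\bX_i;\bz\,|\,\G=g)\big|_{g=\G}=\int_{\sqrt m}^\infty2\pi\lambda r\,\iota(r^{-\alpha})\,dr=\frac{2\pi\lambda}{\alpha}\int_0^{t_*}\iota(t)\,t^{-2/\alpha}\frac{dt}{t}.
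\end{align}
Since $t^{-2/\alpha}\ge s^{-2/\alpha}$ for $t\le s$, and $n\le m$, it suffices to prove that $Z\le cNn$.

Place each interferer with $r_i>\sqrt{2m}$ in a set $\mathcal{A}$ independently with probability $1/2$. Let $\mathcal{B}$ consist of all other interferers of the background, and include these labels in $\G$. Every interferer belongs to $\mathcal{B}$ with probability at least $1/2$, and the inputs are independent. Hence $Z\le2I(\bX_{\mathcal B};\bz|\G)$.

Let $\bSig=\sum_i\beta_i\bX_i\otimes\bR_i$. It belongs to the tensor product of $\mathcal{H}$ with the Hermitian $M\times M$ matrices. Let $\bW$ be an independent standard Gaussian vector in that real space, and let $\bV=\bSig+\bW$. Since $\bz$ depends on the inputs only through $\bSig$,
\begin{align}\label{split}
I(\bX_{\mathcal B};\bz|\G)\le I(\bX_{\mathcal B};\bV|\G)+I(\bSig;\bz|\bV,\G).
\end{align}
We bound both terms using $e(s)$, the minimum mean-square error in estimating $\bSig$ from $\G$ and $\sqrt s\,\bSig+\bW$.

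The covariance operator of $\bSig-\E[\bSig|\G]$ is $\tau\,\mathcal{C}\otimes\K$, where
\begin{align}
\tau=\E\sum_i\beta_i^2=\frac{\pi\lambda}{\alpha-1}m^{1-\alpha},\qquad\mathcal{C}=\E\,\mathrm{Cov}(\bX_0|Q_0).
\end{align}
The operator $\mathcal{C}$ has $D=NT^2$ eigenvalues $\zeta_a$, whose sum is at most $NP^2$. Using a linear estimator, and then the concavity of $x/(1+x)$, we obtain for $0<s\le1$
\begin{align}\label{mmse}
s\,e(s)\le\sum_{a,j}\frac{\tau\zeta_a\mu_j}{1+\tau\zeta_a\mu_j}\le NT^2\sum_j\frac{\tau P^2\mu_j}{1+\tau P^2\mu_j}\le cN\phi(m^{\alpha-1})\le cNn .
\end{align}

For the first term of \eqref{split}, let $f(s)=I(\bSig;\sqrt s\,\bSig+\bW|\G)$. The relation of Guo, Shamai and Verd\'u \cite{gsv} states that $f'(s)=e(s)/2$ for real vectors of finite second moment. Dividing the positions in $\mathcal{A}$ by $\sqrt2$ produces a Poisson process of density $\lambda$ outside radius $\sqrt m$. Thus the part of $\bSig$ due to $\mathcal{A}$, jointly with its side information, is a copy of $2^{-\alpha/2}\bSig$. By the chain rule and \eqref{mmse},
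\begin{align}
I(\bX_{\mathcal B};\bV|\G)=f(1)-I(\bX_{\mathcal A};\bV|\bX_{\mathcal B},\G)=f(1)-f(2^{-\alpha})=\frac12\int_{2^{-\alpha}}^1e(s)\,ds\le cNn .
\end{align}

For the second term, let $\bA_1,\bA_2\succeq\bI/2$. The divergence between $\mathcal{CN}(0,\bA_1)$ and $\mathcal{CN}(0,\bA_2)$ is at most the sum of the divergences in the two directions, which equals
\begin{align}
\tr\big[\bA_1^{-1}(\bA_1-\bA_2)\bA_2^{-1}(\bA_1-\bA_2)\big]\le4\|\bA_1-\bA_2\|^2 .
\end{align}
Mutual information is at most the expected divergence from any reference output distribution. Take $\bA_1=\bI/2+\bSig$ and $\bA_2=\bI/2+\E[\bSig|\bV,\G]$. This gives $I(\bSig;\bz|\bV,\G)\le4e(1)\le cNn$, and hence $Z\le cNn$.

\section{Proof of Lemma \ref{L3}}\label{A3}

We write $\bX_0$ in coordinates supplied by its independent copies, and then quantize those coordinates.

\emph{Step 1: Coordinates.} Let $J$ be the least $k$ for which there are indices $j_0,\ldots,j_r\le k$, with $0\le r\le D$, such that $\bX'_{j_0},\ldots,\bX'_{j_r}$ are affinely independent and
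\begin{align}\label{rep}
\bX_0=\bX'_{j_0}+\sum_{l=1}^ra_l\bDel_l,\qquad\bDel_l=\bX'_{j_l}-\bX'_{j_0},\qquad|a_l|\le1 .
\end{align}
Let $\mathbf{j}$ be the first such tuple for $k=J$ in a fixed order. The vector $\mathbf{a}$ of coefficients is then unique.

To bound $J$, we use the maximal-volume argument behind barycentric spanners \cite{awerbuch}. Among the $k+1$ points $\bX_0,\bX'_1,\ldots,\bX'_k$, choose a simplex of maximal volume in their affine hull, breaking ties uniformly at random. It has at most $D+1$ vertices. By exchangeability, $\bX_0$ is chosen as a vertex with probability at most $(D+1)/(k+1)$. Otherwise its barycentric coordinates are ratios of signed volumes, each at most one in magnitude, and \eqref{rep} holds. Therefore
\begin{align}
\Pr\{J>k\}\le\frac{D+1}{k+1},\qquad\E\log J\le c_N .
\end{align}
We have $H(J)\le\E\log(J(J+1))$, and $\mathbf{j}$ takes at most $(D+1)J^{D+1}$ values given $J$. Hence $H(J,\mathbf{j})\le c_N$.

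\emph{Step 2: Quantization.} Let $L_k$ be the least integer with $2\beta_02^{-L_k}\le(mk^8)^{-\alpha/2}$. It is positive by the choice of $m_0$. Let $\hat{\mathbf{a}}_\ell$ be $\mathbf{a}$ rounded down to the grid of side $2^{-L_J-\ell}$. Set $U_\ell=(J,\mathbf{j},\hat{\mathbf{a}}_\ell)$, and define $\hat\bX_\ell$ by \eqref{rep} with $\hat{\mathbf{a}}_\ell$ in place of $\mathbf{a}$. Property 1) is immediate.

For property 2) we use the following covering bound \cite{wongkew}, \cite[Ch.~5]{yomdin}. Let $V\subset\mathbb{R}^r$ be a common zero set of real polynomials of degree at most two, and let it have dimension at most $d$. For $0<\epsilon\le1$, the set $V\cap[-1,1]^r$ meets at most $c(r)\epsilon^{-d}$ cubes of a grid of side $\epsilon$, where $c(r)$ depends only on $r$.

The set $\mathcal{M}$ is defined by the vanishing of $2\times2$ minors, and the affine map in \eqref{rep} is injective. Given $(J,\mathbf{j},\F)$, the vector $\mathbf{a}$ therefore lies in such a set $V$. It follows that
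\begin{align}
H(U_0|\F)\le c_N+d\,\E[L_J]\log2\le\frac{\alpha d}{2}\log m+c_N .
\end{align}

\emph{Step 3: Small shifts are not detectable.} For $j\ne j'$ define
\begin{align}
\psi_{jj'}(t)=\TV\big(\mathsf{P}_{t\bX'_j\otimes\bR_0},\mathsf{P}_{t\bX'_{j'}\otimes\bR_0}\big),\qquad\Psi_{jj'}(s)=\frac1s\int_0^s\psi_{jj'}(t)\,dt .
\end{align}
Comparing both distributions with the output distribution of the probe, Pinsker's inequality gives $\E\psi_{jj'}(t)\le\sqrt{2\iota(t)}$. For a deterministic $s\le t_*$, Jensen's inequality and Lemma \ref{L2} then give
\begin{align}\label{Psi}
\E\Psi_{jj'}(s)\le\Big(2\int_0^s\iota(t)\frac{dt}{t}\Big)^{1/2}\le c_N\sqrt m\,s^{1/\alpha}.
\end{align}

Write $\bDel=\bX'_j-\bX'_{j'}$, and suppose that $\bS-t\bX'_{j'}\succeq-\bI/(2B)$. Then $\bI/2+(\bS-t\bX'_{j'})\otimes\bR_0$ is positive semidefinite. Adding Gaussian noise with this covariance turns the two distributions in $\psi_{jj'}(t)$ into $\mathsf{Y}_{\bS+t\bDel}$ and $\mathsf{Y}_{\bS}$. By data processing,
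\begin{align}\label{move}
\TV(\mathsf{Y}_{\bS},\mathsf{Y}_{\bS+t\bDel})\le\psi_{jj'}(t).
\end{align}

Now let $0\le\sigma\le s/2$ and $\bS\succeq(sP-\frac1{2B})\bI$. For each $t\in[0,s/2]$, inequality \eqref{move} applies both to the move from $\bS$ to $\bS+t\bDel$ and to the move from $\bS-\sigma\bDel$ to $\bS+t\bDel$. The distance between $\mathsf{Y}_{\bS}$ and $\mathsf{Y}_{\bS-\sigma\bDel}$ is thus at most $\psi_{jj'}(t)+\psi_{jj'}(t+\sigma)$. Averaging over $t$ gives, simultaneously for all such $\sigma$ and $\bS$,
\begin{align}\label{shift}
\TV(\mathsf{Y}_{\bS},\mathsf{Y}_{\bS-\sigma\bDel})\le4\Psi_{jj'}(s).
\end{align}

\emph{Step 4: Property 3).} Let $s_{k\ell}=2\beta_02^{-L_k-\ell}$, so that $s_{k\ell}\le2^{-\ell}(mk^8)^{-\alpha/2}\le t_*$. On the event $J=k$, we pass from $\beta_0\bX_0$ to $\beta_0\hat\bX_\ell$ by $r$ shifts $-\sigma_l\bDel_l$ with $0\le\sigma_l\le s_{k\ell}/2$. Every matrix on this path is at least $-\frac12Ds_{k\ell}P\,\bI$. Since $(D+2)t_*PB\le1$, inequality \eqref{shift} applies at every step. We bound the sum over the selected pairs by the sum over all pairs, drop the indicator of $J=k$, and use \eqref{Psi}:
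\begin{align}
p_\ell\le\sum_{k\ge1}\ \sum_{\substack{j,j'\le k\\ j\ne j'}}4\,\E\Psi_{jj'}(s_{k\ell})\le c_N\sum_{k\ge1}k^2\,k^{-4}\,2^{-\ell/\alpha}\le c_N2^{-\ell/\alpha}.
\end{align}

\section{Proof of Lemma \ref{L4}}\label{A4}

We argue for a fixed realization of $\G$ and average at the end. Let $\bX'_0=\bX_0$, and let $\bX'_1,\bX'_2,\ldots$ be independent copies of it. Given these, let $\mathbf{s}_j\sim\mathcal{CN}(0,\beta_0a^j\bX'_j\otimes\bR_0)$ be independent, and put $\by''=\bz+\sum_{j\ge0}\mathbf{s}_j$.

Since $a\le1/e$ and $\beta_0a\le t_*\le1/(4PB)$, the total covariance of the terms with $j\ge1$ is at most $\bI/2$. A receiver that knows $\bX'_1,\bX'_2,\ldots$ can add Gaussian noise to bring this covariance to exactly $\bI/2$, which reproduces $\by'$. Hence
\begin{align}\label{probes}
I(\bX_0;\by')\le I(\bX_0;\by''|\bX'_1,\bX'_2,\ldots)\le I(\bX_0;\by'')+\sum_{j\ge1}I(\bX'_j;\by''|\bX'_0,\ldots,\bX'_{j-1}).
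\end{align}
In the $j$-th term, $\by''$ is $\bz+\mathbf{s}_j$ plus conditionally independent noise. That term is therefore at most $I(\bX'_j;\bz+\mathbf{s}_j)$, whose average over $\G$ is $\iota(\beta_0a^j)$. This step parallels the submodularity of the entropy of sums \cite{madiman}.

The vector $\by''$ depends on the inputs only through $\bS=\sum_{j\ge0}a^j\bX'_j$, so $I(\bX_0;\by'')\le I(\bX_0;\bS)$. To bound this we adapt the shift-and-scale argument of Villacr\'es and Koch \cite[Sec.~IV]{villacres}. Write $\bS=\bX_0+a\bS'$, where $\bS'$ is a copy of $\bS$ that is independent of $\bX_0$. For a standard Gaussian vector $\bW$ in $\mathcal{H}$ and $\sigma>0$,
\begin{align}
I(\bX_0;\bS+\sigma\bW)&=h(\bS+\sigma\bW)-h(a\bS'+\sigma\bW)\nonumber\\
&=h(\bS+\sigma\bW)-h\Big(\bS+\frac{\sigma}{a}\bW\Big)+D\log\frac1a\ \le\ D\log\frac1a ,
\end{align}
because adding independent noise does not decrease differential entropy. Let $\sigma\to0$. By the lower semicontinuity of mutual information, $I(\bX_0;\bS)\le D\log(1/a)$. Substituting into \eqref{probes} and averaging over $\G$ proves \eqref{geo}.

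\end{document}
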